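\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,stmaryrd}
\usepackage{hyperref}

\title[Transition systems and the homotopy category of flows]{Higher dimensional transition systems embed in the homotopy category of labelled flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tD}{\widetilde{\mathbb{D}}}
\newcommand{\Sym}{\mathfrak{S}}
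\newcommand{\de}{\partial}
\newcommand{\iso}{\cong}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rea}[1]{\lVert #1\rVert}
\newcommand{\sem}[1]{\square_S\llbracket #1\rrbracket}
\newcommand{\flow}{\mathbf{Flow}}
\newcommand{\lflow}{\flow{\downarrow}B_\Sigma}
\newcommand{\hdts}{\mathbf{HDTS}}
\newcommand{\whdts}{\mathbf{WHDTS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cub}{\underline{Cub}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\glob}{Glob}

\begin{document}

\begin{abstract}
Gaucher proved that higher dimensional transition systems, localized at the cubification functor, form a reflective full subcategory of the labelled symmetric precubical sets, and that the flow of a CCS process depends only on its transition system. We prove that this localization is also a full subcategory of the homotopy category of flows labelled by homotopy commutative words, with homotopically discrete mapping spaces. The homotopy type of the flow of a CCS process thus determines its transition system. The embedding extends to all symmetric precubical sets in which a cube is determined by a maximal edge path, and we describe its essential image. No larger class closed under products has this property, and fullness at a single finite object is undecidable. We also describe by explicit orthogonality conditions the precubical sets which come from transition systems.
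\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation of the results}

We compare three models of concurrency: the higher dimensional transition systems of Cattani and Sassone \cite{CS}, labelled symmetric precubical sets, and flows \cite{model3}. The first two are combinatorial. The third consists of spaces of execution paths, considered up to weak homotopy equivalence. In \cite{hdts}, Gaucher constructs a functor $\T$ from labelled symmetric precubical sets to a category $\whdts$ of weak transition systems, which contains the category $\hdts$ of Cattani--Sassone systems. He proves that the localization $\hdts[\cub^{-1}]$ at the cubification functor is equivalent to a reflective full subcategory of the labelled symmetric precubical sets. He also proves that the flow of a process of Milner's calculus CCS can be computed from its transition system.

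These results give a functor from $\hdts[\cub^{-1}]$ to flows, without saying how much it remembers. We prove that it remembers everything, even up to homotopy. Let $\rea{K}$ be the flow of cube chains of a symmetric precubical set $K$. It is weakly equivalent to the realization $|K|_{flow}$ of \cite{hdts} when the symmetric groups act freely on the cubes of $K$, as they do for every CCS process. For a transition system $X$, let $\rea{X}$ be the flow of the symmetric precubical set of cubes of $X$. Let $B_\Sigma$ be the flow of the symmetric precubical set of labels. It has one state, and its path space is the disjoint sum of the homotopy quotients of $\Sigma^n$ by the symmetric groups. A \emph{labelled flow} is here a flow over $B_\Sigma$. Finally, $K$ is \emph{spiny} if each of its cubes is determined by any one of its maximal edge paths.

\begin{thmN} (Theorem~\ref{embedding}, Corollary~\ref{main} and Theorem~\ref{image})
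The functor
\[\rea{-}:\hdts[\cub^{-1}]\longrightarrow \Ho(\lflow)\]
is full and faithful, and the derived mapping spaces between its values are homotopically discrete. This remains true without the first Cattani--Sassone axiom, and more generally for all spiny labelled symmetric precubical sets. The labelled flows which come from spiny objects are characterized by a condition on the components of their path spaces.
\end{thmN}

The localization can be removed by recording a second flow (Corollary~\ref{unlocalized}). For isomorphisms the flow $B_\Sigma$ is not needed, and we obtain the converse of Gaucher's factorization theorem.

\begin{thmN} (Theorem~\ref{rigid} and Theorem~\ref{ccs})
Let $L$ be spiny and let $K$ be arbitrary. Every isomorphism $\rea{K}\iso\rea{L}$ of $\Ho(\flow)$ is induced by exactly one isomorphism $K\iso L$. Two CCS processes $P$ and $Q$ have isomorphic transition systems if and only if there is a label-preserving weak equivalence between $|\sem{P}|_{flow}$ and $|\sem{Q}|_{flow}$.
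\end{thmN}

The embedding does not extend to all weak transition systems. Its range is the best possible in the following sense.

\begin{thmN} (Corollary~\ref{maximal} and Theorem~\ref{undecidable})
Let $\C$ be a class of symmetric precubical sets containing the cubes and closed under binary products. The functor $\rea{-}$ to $\Ho(\lflow)$ is full on the labelled objects of $\C$ if and only if all objects of $\C$ are spiny. No algorithm decides whether it is full on the maps into one given finite object.
\end{thmN}

On the combinatorial side no hypothesis is needed. The last statement answers the question of \cite[Section~14]{hdts} about strong labelled symmetric precubical sets and orthogonality classes.

\begin{thmN} (Theorem~\ref{nerves}, Corollary~\ref{localization} and Corollary~\ref{factorization})
Both $\whdts[\cub^{-1}]$ and $\hdts[\cub^{-1}]$ are equivalent to classes of labelled symmetric precubical sets defined by orthogonality to explicit maps between finite objects. The first class consists exactly of the $K$ such that $\rea{K}\to\rea{\T(K)}$ is a weak equivalence. An object is strong if and only if every detour of a cube passes through the corresponding vertex of this cube.
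\end{thmN}

The closest earlier work, besides \cite{hdts}, is the preprint \cite{G07}, whose abstract states that precubical sets with weakly equivalent flows are isomorphic. This holds for a weak equivalence induced by a map of precubical sets, and the second half of Theorem~\ref{faithful} is the symmetric form of that fact. For arbitrary weak equivalences a hypothesis is necessary (Example~\ref{trees}). The new point here is fullness: a combinatorial map is constructed from a map of flows. The sequels \cite{G11,G14,G15} of \cite{hdts} put model structures on the combinatorial categories themselves, and the Quillen equivalence of \cite{G14} does not involve flows. The coreflectivity of the colimits of cubes in $\whdts$ is noted in \cite[Section~3]{G15}; Section~\ref{sec-nerve} adds the description of the corresponding precubical sets.

Cube chains and their relation to permutohedra are due to Ziemia\'nski \cite{Z1,Z2}, and are adapted to other categories of cubes in \cite{G25}. Paliga and Ziemia\'nski \cite{PZ} identify the directed loops of the terminal precubical set with configuration spaces and deduce invariants of precubical sets. Our use of the terminal object is a symmetric analogue of their idea. Hyperplanes are standard for cube complexes \cite{HW} and are called universal labels in \cite{FJTZ}. The word ``spiny'' is borrowed from Hackney and Lynd \cite{HL}, who use it for symmetric simplicial sets.

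\subsection*{Organization of the paper}

Section~\ref{sec-nerve} describes the labelled symmetric precubical sets which come from transition systems. Section~\ref{sec-chain} constructs the flow of cube chains together with its cell decomposition. Section~\ref{sec-embedding} proves the embedding theorem and Section~\ref{sec-image} determines its essential image. Section~\ref{sec-sharp} shows that the hypotheses cannot be relaxed. Section~\ref{sec-ccs} treats process algebras.

\section{Prerequisites}

It is convenient to index cubes by finite sets. The category $\square_S$ is equivalent to the category of power sets $2^I$, with $I$ finite, and of maps $2^I\to 2^J$ of the form $A\mapsto J_0\cup\iota(A)$, where $\iota:I\to J$ is injective and $J_0\subset J\setminus\iota(I)$. A \emph{symmetric precubical set} $K$ is a presheaf on this category. We write $K(I)$ for its set of $I$-cubes and $K_n=K(\{1,\dots,n\})$. The symmetric group $\Sym_n$ acts on $K_n$ on the left by renaming coordinates. A cube $x\in K(I)$ has faces $x[A,B]\in K(B\setminus A)$ for $A\subset B\subset I$, and vertices $x(A)=x[A,A]$. The set of maps from $K$ to $L$ is $\Hom(K,L)$.

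The $n$-skeleton of $K$ is $K_{\leq n}$, the representable $n$-cube is $\square_S[n]$, and $\de\square_S[n]=\square_S[n]_{\leq n-1}$. An \emph{$n$-shell} of $K$ is a map $\de\square_S[n]\to K$, and a \emph{filler} is an extension of it to $\square_S[n]$. We call $K$ \emph{free} if each $\Sym_n$ acts freely on $K_n$. In this case $K_{\leq n}$ is obtained from $K_{\leq n-1}$ by attaching copies of $\square_S[n]$ along their boundaries. For a set $\Lambda$, let $!\Lambda$ be the symmetric precubical set $I\mapsto\Lambda^I$. The terminal object is denoted by $\one$. A nonempty set $\Sigma$ of labels is fixed, and a \emph{labelling} of $K$ is a map $K\to{!\Sigma}$.

A \emph{weak transition system} $X$ has a set of states, a set $\Lambda_X$ of actions with a labelling map $\Lambda_X\to\Sigma$, and transitions $(\alpha,u,\beta)$. Here $\alpha,\beta$ are states and $u:I\to\Lambda_X$ is a nonempty finite family; being a transition is invariant under reindexing of $u$. For $\varnothing\neq A\subsetneq I$, a state $\nu$ is \emph{$A$-intermediate} for this transition if $(\alpha,u|_A,\nu)$ and $(\nu,u|_{I\setminus A},\beta)$ are transitions. The Coherence axiom is required: if $\nu$ is $A$-intermediate and $\nu'$ is $B$-intermediate with $A\subsetneq B$, then $(\nu,u|_{B\setminus A},\nu')$ is a transition. Maps preserve labels and transitions. By \cite[Proposition~4.6]{hdts}, the full subcategory $\hdts\subset\whdts$ is defined by two further axioms.
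\begin{itemize}
\item[] (CSA1) Two $1$-transitions with the same source, target and label have the same action.
\item[] (CSA2) Every transition has exactly one $A$-intermediate state for every $A$.
\end{itemize}
The second one is the Unique intermediate state axiom of \cite{hdts}.

The functor $\T$ of \cite[Theorem~9.2]{hdts} has a right adjoint $\N$, the \emph{nerve}. An $I$-cube of $\N X$ is a pair $(v,u)$, where $v$ maps $2^I$ to the states and $u:I\to\Lambda_X$, such that $(v(A),u|_{B\setminus A},v(B))$ is a transition for all $A\subsetneq B$. By the Coherence axiom, when $I\neq\varnothing$ this amounts to the following condition:
\begin{equation}\label{cube}
(v(\varnothing),u,v(I))\text{ is a transition, and $v(A)$ is $A$-intermediate for all }\varnothing\neq A\subsetneq I.
\end{equation}
The cubification is $\cub=\T\N$, and $[\cub^{-1}]$ denotes localization at the maps which $\cub$ takes to isomorphisms. A labelled $K$ is \emph{strong} if $\T K$ satisfies CSA2.

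A \emph{flow} $Y$ is a small category without identities, enriched in compactly generated spaces. Its set of states is $Y^0$ and its space of execution paths is $\P Y=\bigsqcup\P_{\alpha,\beta}Y$. The flow $\glob(Z)$ has two states $0,1$ and $\P\glob(Z)=\P_{0,1}\glob(Z)=Z$. In the model structure of \cite{model3}, a weak equivalence is a map which is bijective on states and is a weak homotopy equivalence on path spaces. A fibration is a map which is a Serre fibration on path spaces. All flows are fibrant, and $\glob$ takes CW-pairs to cofibrations.

This model category is simplicial \cite[Theorem~3.3.15]{realization}. An $m$-simplex of $\Map(Y,Y')$ is a continuous family of maps indexed by $\Delta^m$ and constant on states. For flows $Y,Y'$ over a flow $B$ with $Y$ cofibrant, the derived mapping space $\Map_B(Y,Y')$ is the homotopy fibre of $\Map(Y,Y')\to\Map(Y,B)$ over the structure map of $Y$. Its components are the maps from $Y$ to $Y'$ in $\Ho(\flow{\downarrow}B)$. We refer to \cite{Hovey} for model categories.

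The realization used in \cite{hdts} is $|K|_{flow}=\varinjlim_{\square_S[n]\to K}[n]^{cof}$, where $[n]^{cof}$ is the cofibrant replacement of the poset $\{0<1\}^n$ provided by the small object argument. It preserves colimits and takes $\de\square_S[n]\subset\square_S[n]$ to a cofibration; see \cite[Proposition~7.4]{ccsprecub} and \cite[Section~3]{G25}. The realization of a weak transition system in \cite{hdts} is $|X|=|\N X|_{flow}$.

\section{Nerves of transition systems as orthogonality classes}
\label{sec-nerve}

Let $K$ be a labelled symmetric precubical set. A \emph{hyperplane} of $K$ is a class of edges for the equivalence relation generated by being opposite in a square. For $x\in K(I)$ and $i\in I$, the edges of $x$ in direction $i$ lie in one hyperplane $h(x)_i$. For $I\neq\varnothing$, the \emph{diagonal} of $x$ is $(x(\varnothing),h(x),x(I))$.

A map $K\to\N X$ amounts to a map from vertices to states and a label-preserving map from hyperplanes to actions, which together take diagonals to transitions. Hence the states of $\T K$ are the vertices of $K$, its actions are the hyperplanes, and its transitions form the closure of the set of diagonals under the Coherence axiom. The unit $K\to\N\T K$ takes a cube to its families of vertices and of hyperplanes.

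\begin{defn}
Let $x\in K(I)$ and $\varnothing\neq A\subsetneq I$. A \emph{detour of $x$ at $A$ through $\nu$} consists of a cube $y\in K(A)$ from $x(\varnothing)$ to $\nu$ and a cube $z\in K(I\setminus A)$ from $\nu$ to $x(I)$, with $h(y)=h(x)|_A$ and $h(z)=h(x)|_{I\setminus A}$. Consider the following conditions.
\begin{itemize}
\item[] (S1) A cube is determined by its families of vertices and of hyperplanes.
\item[] (S1$'$) A cube is determined by its families of vertices and of labels.
\item[] (S2) For each detour of $x$ at $A$ through $\nu$, there is $x'\in K(I)$ with $x'(A)=\nu$ whose edges not incident to the position $A$ are those of $x$.
\item[] (S2$'$) Each detour of $x$ at $A$ passes through $x(A)$.
\end{itemize}
We call $K$ \emph{saturated} if it satisfies (S1) and (S2).
\end{defn}

Clearly (S1$'$) implies (S1), and (S2$'$) implies (S2). In (S2) one has $|I|\geq2$. So every direction contains an edge avoiding $A$, and every position $B\neq A$ lies on such an edge. Therefore $h(x')=h(x)$ and $x'(B)=x(B)$ for $B\neq A$.

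\begin{thm}\label{nerves}
Let $K$ be a labelled symmetric precubical set.
\begin{enumerate}
\item $K$ is isomorphic to a nerve if and only if it is saturated, if and only if $K\to\N\T K$ is an isomorphism.
\item $K$ is strong if and only if it satisfies {\rm(S2$'$)}.
\item $K$ is isomorphic to the nerve of a system satisfying {\rm CSA2} if and only if it satisfies {\rm(S1)} and {\rm(S2$'$)}. It is isomorphic to the nerve of an object of $\hdts$ if and only if it satisfies {\rm(S1$'$)} and {\rm(S2$'$)}. In both cases $\T K$ is such a system.
\end{enumerate}
\end{thm}

\begin{proof}
(1) In $\N X$, all edges of a hyperplane carry the same action. This gives (S1). It also shows that if $(v,u)$ has a detour at $A$ through $\nu$, then $\nu$ is $A$-intermediate in $X$. By \eqref{cube}, replacing $v(A)$ by $\nu$ gives a cube, whence (S2).

Suppose that $K$ satisfies (S2). Given detours of $x$ at distinct subsets $A$ through vertices $\nu_A$, we can apply (S2) repeatedly, because it does not change the diagonal. We obtain a cube $x'$ with the same diagonal as $x$ and with $x'(A)=\nu_A$ for all these $A$. For two subsets $A\subsetneq B$, the face $x'[A,B]$ shows that the diagonals are closed under the Coherence axiom. So the transitions of $\T K$ are the diagonals, and their intermediate states are the vertices through which detours pass. Using all subsets $A$ at once, we see from \eqref{cube} that the unit is onto. Condition (S1) says that it is one-to-one.

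(2) If $K$ is strong, then the vertex $\nu$ of a detour equals $x(A)$, since both are $A$-intermediate in $\T K$. The converse follows from the description of $\T K$ just obtained, which only used (S2).

(3) If $X$ satisfies CSA2, then $\N X$ satisfies (S2$'$), and if $X$ satisfies CSA1, then $\N X$ satisfies (S1$'$). Conversely, (S1) and (S2$'$) give $K\iso\N\T K$ with $\T K$ satisfying CSA2. The $1$-transitions of $\T K$ are then the diagonals of edges, so (S1$'$) implies CSA1.
\end{proof}

\begin{cor}\label{localization}
Let $\C$ be $\whdts$, or $\hdts$, or the category of weak transition systems satisfying {\rm CSA2}. The nerve induces an equivalence from $\C[\cub^{-1}]$ to the corresponding full subcategory of Theorem~\ref{nerves}. The latter is defined by orthogonality to a set of maps between finitely presentable objects. It is therefore reflective and locally finitely presentable.
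\end{cor}

\begin{proof}
By Theorem~\ref{nerves}, the adjunction restricts to $\C$ and this subcategory, where its unit is invertible. So $\N\iso\N\cub$, and $\N$ and $\cub$ invert the same maps. These include the counits by the triangle identity. This gives the equivalence.

An equality of hyperplanes is witnessed by a finite ladder of squares. Fix the dimensions, the labels and the lengths of the ladders in the hypothesis of one of the four conditions. An instance of this hypothesis is then a map $F\to K$, where $F$ is given by finitely many cubes and relations. The conclusion says that this map extends along a map $F\to F'$. For (S1), (S1$'$) and (S2$'$), the object $F'$ is obtained by identifying two cubes or two vertices, so the extension is unique. For (S2), it is obtained by attaching $x'$, and the extension is unique in the presence of (S1). The last assertion is the standard property of such orthogonality classes \cite[Chapter~1]{AR}.
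\end{proof}

\begin{cor}\label{osculation}
If distinct edges of $K$ with the same source always lie in distinct hyperplanes, then $K$ is strong.
\end{cor}

\begin{proof}
Let $(y,z)$ be a detour of $x$ at $A$. A total order on $A$ gives maximal edge paths of $y$ and of $x[\varnothing,A]$. They have the same source and cross the same hyperplanes in the same order. So they coincide, and $\nu=x(A)$.
\end{proof}

\begin{rem}
Condition (S1$'$) is the uniqueness of fillers of labelled shells in all dimensions $n\geq1$, as in \cite[Proposition~11.4]{hdts}. The HDA paradigm of \cite{hdts} only asks this for $n\geq2$, and the case $n=1$ has to be added to the hypotheses of \cite[Theorems~10.1 and~12.7]{hdts}. Indeed, two squares glued along three edges form a strong object $K$ satisfying the HDA paradigm, and $\N\T K$ is a single square. We do not use these two theorems.
\end{rem}

\section{The flow of cube chains}
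\label{sec-chain}

For $n\geq1$, let $O_n$ be the set of ordered partitions $\pi=(I_1,\dots,I_k)$ of $\{1,\dots,n\}$ into nonempty blocks. Write $\pi\leq\pi'$ if $\pi'$ is obtained from $\pi$ by merging consecutive blocks. This is the face poset of the permutohedron of dimension $n-1$. Removing its greatest element gives a poset $\de O_n$ whose classifying space is the sphere $\mathbf S^{n-2}$.

\begin{defn}
A \emph{chain} $w$ of \emph{type} $t(w)=(I_1,\dots,I_k)$ in $K$ is a sequence of cubes $x_j\in K(I_j)$, each ending where the next one starts. For $\pi\leq t(w)$, the chain $w|\pi$ of type $\pi$ is obtained by replacing each $x_j$ by the sequence of its faces prescribed by $\pi$. Let $W_n(K)$ be the set of chains with type in $O_n$, ordered by $w|\pi\leq w$.
\end{defn}

The elements below $w$ correspond bijectively to the elements below $t(w)$. So $W_n(K)$ is the face poset of a regular CW-complex whose cells are faces of the permutohedron. Its cells of dimension $n-1$ are the $n$-cubes of $K$. The group $\Sym_n$ acts on $W_n(K)$.

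For $n\geq 2$, an $n$-shell $s$ gives an order-preserving section $\pi\mapsto s|\pi$ of $t$ over $\de O_n$. Conversely, every such section whose values all have the same two endpoints comes from a unique shell. The face $[A,B]$ of this shell is read off from the value of the section at $(A,B\setminus A,\{1,\dots,n\}\setminus B)$, empty blocks being omitted. These faces are compatible, as one sees by passing to common refinements.

A chain is \emph{standard} if its blocks are consecutive intervals in increasing order. Standard chains are thus the composable sequences of cubes $x_j\in K_{n_j}$ with $n_j\geq1$, and they can be concatenated. An \emph{edge path} is a standard chain of edges.

\begin{defn}
The category $\Ch_n(K)$ has the standard chains of $W_n(K)$ as objects. A morphism $c\to c'$ is a permutation $\sigma\in\Sym_n$ such that $\sigma c\leq c'$. Let $\P_nK$ be its classifying space. The \emph{flow of cube chains} $\rea{K}$ has $K_0$ as set of states and $\bigsqcup_{n\geq1}\P_nK$ as path space. Its composition is given by concatenation of chains and block sum of permutations. The points of $\P_nK$ have \emph{length} $n$. For a weak transition system $X$, let $\rea{X}=\rea{\N X}$. Let $B_\Sigma=\rea{!\Sigma}$.
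\end{defn}

The space $\P_1K$ is the discrete set of edges, and every component of $\P_nK$ contains an edge path.

Consider the pairs $(w,\sigma)\in W_n(K)\times\Sym_n$ such that $\sigma^{-1}w$ is standard, preordered by their first coordinate. Let $\tP_nK$ be the classifying space of this preordered set. The first projection is an equivalence of categories, so $\tP_nK$ has naturally the homotopy type of $W_n(K)$. The diagonal action of $\Sym_n$ is free, and $(w,\sigma)\mapsto\sigma^{-1}w$ identifies the quotient with $\P_nK$. Thus $\tP_nK\to\P_nK$ is a principal $\Sym_n$-covering.

\begin{nota}
Let $E_n=\tP_n\one$ and $\de E_n=\tP_n(\one_{\leq n-1})$. This is a free $\Sym_n$-CW-pair with the homotopy type of $(\mathbf D^{n-1},\mathbf S^{n-2})$. A cube $x\in K_n$ gives a section $\widetilde x:E_n\to\tP_nK$ of the projection $\tP_nK\to E_n$, namely $(\pi,\sigma)\mapsto(x|\pi,\sigma)$. Let $\overline x:E_n\to\P_nK$ be its composite with the covering. In the same way, an $n$-shell $s$ gives a section $\widetilde s:\de E_n\to\tP_nK$.

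Let $Y\to\rea{\one}$ be a map of flows. Let $\P_nY$ be the preimage of $\P_n\one=E_n/\Sym_n$, and let $\D_nY\subset\P_nY$ be the subspace of composites of two execution paths. Their pullbacks along $E_n\to E_n/\Sym_n$ are denoted by $\tP_nY$ and $\tD_nY$. For $Y=\rea{K}$ this agrees with the notation above, and we write $\D_nK$ and $\tD_nK$.
\end{nota}

Since $W_n(!\Sigma)=\Sigma^n\times O_n$, one has $\P_nB_\Sigma=(\Sigma^n\times E_n)/\Sym_n$. The components of $\P B_\Sigma$ form the free commutative semigroup on $\Sigma$, and $B_\Sigma\to\rea{\one}$ is a fibration.

A \emph{simplicial flow} is a small category without identities enriched in simplicial sets. It is \emph{degreewise free} if it is free on a graph in each simplicial degree. Geometric realization takes simplicial flows to flows. It preserves colimits, being left adjoint to the singular functor.

\begin{prop}\label{cells}
The flow $\rea{K}$ is the realization of a degreewise free simplicial flow, and $K\mapsto\rea{K}$ preserves colimits. Moreover:
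\begin{enumerate}
\item $\tD_nK=\tP_n(K_{\leq n-1})$, and $\tP_nK$ is obtained from it by attaching $K_n\times E_n$ along $K_n\times\de E_n$ by means of the maps $\widetilde x$.
\item $\rea{K_{\leq n}}$ is obtained from $\rea{K_{\leq n-1}}$ by attaching $\glob(E_n/G_x)$ along $\glob(\de E_n/G_x)$, for one cube $x$ in each orbit of $K_n$, where $G_x$ is the stabilizer of $x$. In particular, $\rea{K}$ is cofibrant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma:c\to c'_1*c'_2$ be a morphism, with $c'_1$ of length $p$. Some initial blocks of $\sigma c$ have union $\{1,\dots,p\}$. Since $c$ is standard, the corresponding blocks of $c$ have the same union. So $\sigma$ is uniquely the concatenation of morphisms $c_1\to c'_1$ and $c_2\to c'_2$. It follows that every simplex $c_0\to\dots\to c_m$ is uniquely a product of simplices whose last vertex is a single cube. These are the generators in degree $m$.

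A simplex of $\tP_nK$ whose last vertex lies over an $n$-cube $x$ is the image under $\widetilde x$ of a unique simplex of $E_n$ not in $\de E_n$. The other simplices form $\tP_n(K_{\leq n-1})$. This proves (1). It also shows that the generators of length $n$ are the simplices of $(K_n\times E_n)/\Sym_n$ not in $(K_n\times\de E_n)/\Sym_n$. This description commutes with colimits in $K$. Since colimits of simplicial flows are calculated degreewise, the remaining assertions follow.
\end{proof}

\begin{prop}\label{comparison}
There is a natural map $\rea{K}\to|K|_{flow}$ which is a weak equivalence when $K$ is free. In particular $\rea{X}\to|X|$ is a weak equivalence when no action is repeated within a transition of $X$.
\end{prop}

\begin{proof}
Both functors preserve colimits, so it suffices to define the map on cubes. We take the identity on states and proceed by induction on the dimension. The cubes of dimension less than $n$ give an $\Sym_n$-equivariant map $\rea{\de\square_S[n]}\to|\de\square_S[n]|_{flow}\to[n]^{cof}$. By Proposition~\ref{cells}, we have to extend an equivariant map from $\de E_n$ to $E_n$, with values in the space of paths of $[n]^{cof}$ from the first state to the last. This space is weakly contractible and the action on $E_n$ is free, so the extension exists. Naturality follows because every non-invertible map to $[n]$ factors through the boundary.

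On cubes the map is a weak equivalence, because all nonempty spaces $\P_{\alpha,\beta}$ on both sides are weakly contractible. Both functors take $\de\square_S[n]\subset\square_S[n]$ to a cofibration, and $\de\square_S[n]$ is free. The cube lemma \cite[Lemma~5.2.6]{Hovey} gives the result for free objects of finite dimension by induction. The general case follows by passing to the colimit of the skeleta, which is a colimit of cofibrations on both sides. Finally, $\N X$ is free under the last hypothesis.
\end{proof}

\begin{lem}\label{composites}
Let $g:Y'\to Y$ be a map of cofibrant flows over $\rea{\one}$. Suppose that $g$ is bijective on states and is a weak equivalence on $\P_m$ for all $m<n$. Then it is a weak equivalence on $\D_n$ and on $\tD_n$.
\end{lem}

\begin{proof}
A weak equivalence between cofibrant flows is a homotopy equivalence, and maps and homotopies of flows preserve composites. So such a map induces a homotopy equivalence on the spaces of composites.

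Every flow receives a weak equivalence from a cofibrant flow which is the realization of a degreewise free simplicial flow. To see this, apply the small object argument for the maps $\glob(\de\Delta^m)\subset\glob(\Delta^m)$ to the inclusion of the set of states in the singular simplicial flow. By the first paragraph, we may therefore suppose that $Y$ and $Y'$ are such realizations, graded by length, and that $g$ preserves the length.

Then $\D_nY$ is the union of the subcomplexes $\P_jY\times_{Y^0}\P_{n-j}Y$ for $0<j<n$. By freeness, their intersections are the spaces $\P_{n_1}Y\times_{Y^0}\dots\times_{Y^0}\P_{n_k}Y$ with $k\geq2$ and $\sum n_i=n$. The same holds for $Y'$, and $g$ is a weak equivalence on each intersection. So it is one on the union, and then on the coverings.
\end{proof}

Fix a generator of $H_{n-1}(E_n,\de E_n)$. By Proposition~\ref{cells}, there is a natural isomorphism
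\begin{equation}\label{homology}
H_{n-1}(\tP_nL,\tD_nL)\iso\Z[L_n].
\end{equation}
Let $\phi:\rea{K}\to\rea{L}$ take edges to edges. Then it takes edge paths to edge paths, so it preserves the length. Any homotopy of $\phi$ is stationary on edge paths because $\P_1L$ is discrete. For $x\in K_n$, the map $\phi\overline x$ has a unique lift $(E_n,\de E_n)\to(\tP_nL,\tD_nL)$ which takes the point $((\{1\},\dots,\{n\}),\mathrm{id})$ to a point of the form $(c,\mathrm{id})$. Let $\phi_*(x)\in\Z[L_n]$ be the image of the generator under this lift. It depends only on the homotopy class of $\phi$, and $\rea{f}_*(x)=f(x)$.

\begin{thm}\label{faithful}
The functor $\rea{-}$ from symmetric precubical sets to $\Ho(\flow)$ is faithful and reflects isomorphisms.
\end{thm}

\begin{proof}
Homotopic maps agree on states, so faithfulness follows from $\rea{f}_*(x)=f(x)$. If $\rea{f}$ is a weak equivalence, then $f$ is bijective on vertices. By Lemma~\ref{composites} and \eqref{homology}, it induces isomorphisms $\Z[K_n]\to\Z[L_n]$ for $n\geq1$. So $f$ is bijective.
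\end{proof}

\begin{cor}\label{factorization}
For a labelled $K$, the natural map $\rea{K}\to\rea{\T K}$ is a weak equivalence if and only if $K$ is saturated. In this case it is an isomorphism, and so is $|K|_{flow}\to|\T K|$. For a map $f$ of weak transition systems, $\cub(f)$ is an isomorphism if and only if $\rea{f}$ is a weak equivalence.
\end{cor}

\begin{proof}
Apply Theorem~\ref{faithful} to the unit and to $\N f$, and use Theorem~\ref{nerves}.
\end{proof}

\section{Spiny symmetric precubical sets are labelled flows}
\label{sec-embedding}

\begin{defn}
The \emph{spine} of $x\in K_n$ is the edge path $x|(\{1\},\dots,\{n\})$. A symmetric precubical set is \emph{spiny} if two cubes with the same spine are equal.
\end{defn}

Products of spiny objects are spiny, and so is every $!\Lambda$.

\begin{prop}\label{nerve-spiny}
If $X$ satisfies {\rm CSA2}, then $\N X$ is spiny. The converse holds if every transition of $X$ has at least one $A$-intermediate state for every $A$.
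\end{prop}

\begin{proof}
The spine of $(v,u)$ determines $v(\varnothing)$, $u$ and $v(I)$. Under CSA2 these determine $v$. Conversely, by \eqref{cube}, two $A$-intermediate states of a transition extend to two cubes which agree outside the position $A$. After renaming the coordinates so that the spine avoids $A$, these cubes have the same spine.
\end{proof}

\begin{lem}\label{unique}
Let $L$ be spiny. For $w\in W_n(L)$ and $\pi\geq t(w)$, there is at most one chain $w'\geq w$ of type $\pi$. For $y\in L_n$, the chains below $y$ form a connected component of $W_n(L)$.
\end{lem}

\begin{proof}
Two such chains $w'$ have a common refinement into edges. So their cubes, block by block, have the same spine after a renaming of coordinates. For the second assertion, if $w'\geq w$ and $w\leq y$, then $w'=y|t(w')$ by the first one.
\end{proof}

The space $\P_2\one=E_2/\Sym_2$ contains a single edge path and has fundamental group $\Z/2$. A continuous path in $\P_2L$ joining two edge paths is \emph{odd} if its image in $\P_2\one$ is an essential loop, and \emph{even} otherwise. Fix a path $\gamma$ in $E_2$ joining the two points of $\de E_2$. For a square $x$, the path $\gamma_x=\overline x\gamma$ is odd.

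\begin{defn}
A map $\phi:\rea{K}\to\rea{L}$ is \emph{admissible} if it takes edges to edges and if $\phi\gamma_x$ is odd for every $x\in K_2$. The admissible maps span a union of components $\Adm(K,L)$ of $\Map(\rea{K},\rea{L})$.
\end{defn}

Every $\rea{f}$ is admissible. For any $g:L\to L'$, a map $\phi$ is admissible if and only if $\rea{g}\phi$ is. The following local criterion will be used again in Section~\ref{sec-sharp}.

\begin{prop}\label{criterion}
Suppose that $L$ has the following property, for every $n\geq2$ and every $n$-shell $s$ such that $\widetilde s:\de E_n\to\tP_nL$ extends to $E_n$: the shell $s$ has exactly one filler, and for every subgroup $G\subset\Sym_n$ fixing $s$, the simplicial set of $G$-equivariant extensions of $\widetilde s$ to $E_n$ is contractible. Then $\Hom(K,L)\to\Adm(K,L)$ is a weak equivalence for every $K$.
\end{prop}

\begin{proof}
The flow $\rea{K_{\leq1}}$ is free on the graph $K_{\leq1}$, so $\Adm(K_{\leq1},L)$ is the discrete set $\Hom(K_{\leq1},L)$. Let $n\geq2$. By Proposition~\ref{cells}, the restriction map $\Adm(K_{\leq n},L)\to\Adm(K_{\leq n-1},L)$ is a Kan fibration. We calculate its fibre over $\rea{f}$, where $f:K_{\leq n-1}\to L$.

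This fibre is a product of Kan complexes $F_x$, with one cube $x$ in each orbit of $K_n$. Let $G$ be the stabilizer of $x$, and let $s$ be the image under $f$ of the boundary of $x$. It is a shell fixed by $G$. An $m$-simplex of $F_x$ is a map $e:\Delta^m\times E_n/G\to\P_nL$ which is induced by $\widetilde s$ on $\Delta^m\times\de E_n/G$ and which, if $n=2$, takes $\gamma$ to odd paths.

Since $\Delta^m\times E_n$ is contractible, $e$ has a unique lift $\widetilde e:\Delta^m\times E_n\to\tP_nL$ which agrees with $\widetilde s$ at a chosen point of $\Delta^m\times\de E_n$. For $n\geq3$, it agrees with $\widetilde s$ on all of $\Delta^m\times\de E_n$, because this space is connected. For $n=2$, agreement on the second component is exactly the condition of oddness. For $g\in G$, the map $g^{-1}\widetilde eg$ is a lift with the same boundary values, so $\widetilde e$ is equivariant. Conversely, an equivariant extension of $\widetilde s$ passes to the quotient. Hence $F_x$ is the simplicial set of $G$-equivariant extensions of $\widetilde s$.

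By hypothesis, $F_x$ is empty if $s$ has no filler. Otherwise $F_x$ is contractible, and the filler is unique, hence fixed by $G$. So the fibre of $\Hom(K_{\leq n},L)\to\Hom(K_{\leq n-1},L)$ over $f$ maps by a weak equivalence to $\prod F_x$. By induction, $\Hom(K_{\leq n},L)\to\Adm(K_{\leq n},L)$ is a weak equivalence for all $n$. Both towers consist of Kan fibrations between Kan complexes, so the map between their limits is a weak equivalence.
\end{proof}

\begin{thm}\label{embedding}
Let $L$ be spiny and let $K$ be arbitrary.
\begin{enumerate}
\item The map $\Hom(K,L)\to\Adm(K,L)$ is a weak equivalence.
\item If $K$ and $L$ are labelled, then the set of label-preserving maps $K\to L$ maps by a weak equivalence to $\Map_{B_\Sigma}(\rea{K},\rea{L})$.
\end{enumerate}
In particular, $\rea{-}$ is a full and faithful functor from spiny labelled symmetric precubical sets to $\Ho(\lflow)$.
\end{thm}

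\begin{proof}
(1) We check the hypothesis of Proposition~\ref{criterion}. An extension of $\widetilde s$ takes its values in one component $C$ of $\tP_nL$. If $C$ contained no $n$-cube, the projection $\tP_nL\to E_n$ would take $C$ into $\de E_n$. We would get a retraction of the contractible space $E_n$ onto $\de E_n\simeq\mathbf S^{n-2}$, which is impossible. So $C$ contains an $n$-cube $y$, and $C=\widetilde y(E_n)$ by Lemma~\ref{unique}. Since $\widetilde s$ is a section with values in $C$, it is the restriction of $\widetilde y$. Thus $y$ fills $s$.

The filler is unique because its spine lies in $s$. A group $G$ fixing $s$ therefore fixes $y$ and preserves $C$. The space $C$ is contractible and $(E_n,\de E_n)$ is a free $G$-CW-pair. So every equivariant map $(\de\Delta^m\times E_n)\cup(\Delta^m\times\de E_n)\to C$ extends equivariantly to $\Delta^m\times E_n$. This is the required contractibility.

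(2) The preimage of $\Adm(K,{!\Sigma})$ in $\Map(\rea{K},\rea{L})$ is $\Adm(K,L)$. So the derived mapping space is the homotopy fibre of $\Adm(K,L)\to\Adm(K,{!\Sigma})$. Both $L$ and $!\Sigma$ are spiny. By (1), this homotopy fibre is equivalent to the fibre of the set map $\Hom(K,L)\to\Hom(K,{!\Sigma})$ over the labelling of $K$.
\end{proof}

\begin{cor}\label{main}
Let $X$ and $X'$ be weak transition systems, with $X'$ satisfying {\rm CSA2}. Then $\Map_{B_\Sigma}(\rea{X},\rea{X'})$ is weakly equivalent to the set $\whdts(\cub X,X')$. The functor $\rea{-}:\hdts[\cub^{-1}]\to\Ho(\lflow)$ is full and faithful, and this remains true for the larger category of systems satisfying {\rm CSA2}.
\end{cor}

\begin{proof}
Maps $\cub X\to X'$ correspond by adjunction to maps $\N X\to\N X'$. Apply Proposition~\ref{nerve-spiny}, Theorem~\ref{embedding} and Corollary~\ref{localization}.
\end{proof}

\begin{cor}\label{unlocalized}
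The functor $X\mapsto(\rea{X}\to\rea{!\Lambda_X})$ is full and faithful from the category of weak transition systems satisfying {\rm CSA2}, and hence from $\hdts$, to the category of arrows of $\Ho(\lflow)$.
\end{cor}

\begin{proof}
The arrow is the realization of $\N X\to{!\Lambda_X}$, $(v,u)\mapsto u$. By Theorem~\ref{embedding}, a morphism between two such arrows is a commutative square of labelled symmetric precubical sets. Such a square amounts to a map of states and a label-preserving map of actions which take cubes to cubes. By CSA2 and \eqref{cube}, every transition of $X$ extends to a cube. So these pairs are exactly the maps of transition systems.
\end{proof}

\begin{thm}\label{rigid}
Let $L$ be spiny and let $K$ be arbitrary. Every isomorphism $\rea{K}\to\rea{L}$ of $\Ho(\flow)$ is the class of $\rea{f}$ for a unique isomorphism $f:K\to L$.
\end{thm}

\begin{proof}
The isomorphism is represented by a weak equivalence $\phi$. The edges are the path components which contain no composite. So $\phi$ induces a bijection on edges, and then on edge paths.

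By Lemma~\ref{unique}, a component of $W_2(L)$ is either a point or the set of chains below a square. It is contractible and contains at most one chain of type $(\{1\},\{2\})$. Hence every even path in $\P_2L$ is a null-homotopic loop. If $\phi\gamma_x$ were even, then $\gamma_x$ would also be a null-homotopic loop, although it is odd. So $\phi$ is admissible. By Theorem~\ref{embedding} it is homotopic to a unique $\rea{f}$, and $f$ is invertible by Theorem~\ref{faithful}.
\end{proof}

\section{The essential image}
\label{sec-image}

\begin{defn}
Let $Y$ be a cofibrant flow over $\rea{\one}$. Let $C$ be a path component of $\tP_nY$ and let $\de C=C\cap\tD_nY$. The component $C$ is \emph{composite} if $\de C\to C$ is a weak equivalence. It is \emph{cubical} if $C\to E_n$ and $\de C\to\de E_n$ are weak equivalences.
\end{defn}

The two cases exclude each other. For $n=1$, a component is cubical if it is weakly contractible.

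\begin{lem}\label{sphere}
Let $n\geq2$ and let $L$ be spiny of dimension less than $n$. Let $U$ be a union of components of $W_n(L)$ such that $t:U\to\de O_n$ is a weak equivalence. Then $t:U\to\de O_n$ is an isomorphism of posets.
\end{lem}

\begin{proof}
For $n=2$ both posets are discrete. Let $n\geq3$, so that $U$ is connected. Since $H_{n-2}(U;\Z/2)\neq0$, there is a nonempty finite set $z$ of cells of dimension $n-2$ such that each cell of dimension $n-3$ lies below an even number of them. Let $V$ be the set of chains lying below an element of $z$.

Let $w\leq w_1$ with $w_1\in z$, and let $\pi_2\geq t(w)$ be a partition with two blocks other than $\pi_1=t(w_1)$. There is a partition $\rho\geq t(w)$ with three blocks which refines $\pi_1$ and $\pi_2$, and these are the only partitions with two blocks above $\rho$. The cell $w_1|\rho$ lies below a second element of $z$. By Lemma~\ref{unique}, this element has type $\pi_2$. Taking faces, we see that for every $w\in V$ and every $\pi\geq t(w)$ in $\de O_n$, some element of $V$ of type $\pi$ lies above $w$.

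By Lemma~\ref{unique} again, $V$ is closed upwards, so $V=U$. Thus $t$ has unique lifts upwards and downwards, and induces a covering map of classifying spaces. A covering which is a weak equivalence is a homeomorphism.
\end{proof}

\begin{thm}\label{image}
A cofibrant labelled flow $Y$ is isomorphic in $\Ho(\lflow)$ to $\rea{L}$ for some spiny labelled $L$ if and only if every path component of every $\tP_nY$ is composite or cubical.
\end{thm}

\begin{proof}
The condition is invariant under weak equivalences between cofibrant labelled flows by Lemma~\ref{composites}. It holds for $\rea{L}$ by Lemma~\ref{unique}: a component is either of the form $\widetilde y(E_n)$ or contained in $\tD_nL$.

Conversely, suppose that it holds for $Y$. We may suppose that $Y\to B_\Sigma$ is a fibration, and then so is $Y\to\rea{\one}$. We construct by induction a spiny $L_{\leq n}$ with vertex set $Y^0$, and a map $g:\rea{L_{\leq n}}\to Y$ over $\rea{\one}$ which is the identity on states and a weak equivalence in lengths at most $n$. For $n=1$, we choose one point in each component of $\P_1Y$ and take these points as edges.

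Let $n\geq2$. By Lemma~\ref{composites}, $g$ induces an equivariant weak equivalence $\widetilde g:\tP_n(L_{\leq n-1})\to\tD_nY$ over $\de E_n$. Let $L_n$ be the $\Sym_n$-set of cubical components of $\tP_nY$. For $C\in L_n$, the preimage of $C$ corresponds to a union $U_C$ of components of $W_n(L_{\leq n-1})$, and $U_C\to\de O_n$ is a weak equivalence. By Lemma~\ref{sphere}, $U_C$ is the image of a section. Its chains all have the same endpoints as the paths of $C$, so it defines a shell $s_C$. The assignment $C\mapsto s_C$ is equivariant. Declaring $s_C$ to be the boundary of $C$ defines $L_{\leq n}$. It is spiny, since the spine of $C$ lies in $U_C$ and therefore determines $C$.

Take one $C$ in each orbit, with stabilizer $G$. The $G$-map $C\to E_n$ is a trivial Serre fibration, and $\widetilde g\,\widetilde{s_C}$ is an equivariant section of it over $\de E_n$. Since $G$ acts freely on $E_n$, this section extends equivariantly to $E_n$. By Proposition~\ref{cells}, these sections extend $g$ to $\rea{L_{\leq n}}$ over $\rea{\one}$. The preimage of a cubical component is now a copy of $E_n$. The preimage of a composite component $C$ is unchanged, and is weakly equivalent to $\de C$, hence to $C$. So $g$ is a weak equivalence in length $n$.

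In the colimit we get a weak equivalence $\rea{L}\to Y$ over $\rea{\one}$. The composite $\rea{L}\to Y\to B_\Sigma$ is admissible, since it lies over $\rea{\one}$. By Theorem~\ref{embedding} it is homotopic to the realization of a labelling of $L$. Homotopic structure maps define isomorphic objects of $\Ho(\lflow)$, which completes the proof.
\end{proof}

\section{Sharpness of the embedding theorem}
\label{sec-sharp}

An admissible map is \emph{exotic} if it is not homotopic to any $\rea{f}$. Label all edges of $K$ and $L$ by the same letter. By Theorem~\ref{embedding} applied to $!\Sigma$, a map $\rea{K}\to\rea{L}$ commutes up to homotopy with the maps to $B_\Sigma$ if and only if it is admissible, and the space of such homotopies is then contractible. So the classes of exotic maps are exactly the maps of $\Ho(\lflow)$ which are not realizations.

\begin{thm}\label{product}
A symmetric precubical set $L$ is spiny if and only if there is no exotic map $\rea{\square_S[n]}\to\rea{L\times L}$ for any $n$.
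\end{thm}

\begin{proof}
Let $M=L\times L$. If $L$ is spiny, then so is $M$, and Theorem~\ref{embedding} applies. Otherwise, take distinct cubes $x,y\in L_n$ with the same spine, with $n\geq2$ minimal. We first find a map $\mathbf S^{n-1}\to\tP_nM$ whose class $\zeta\in\Z[M_n]$ under \eqref{homology} is nonzero.

Suppose that $n\geq3$. Then $L_{\leq n-1}$ is spiny. By Lemma~\ref{unique}, the set of $\pi\in\de O_n$ with $x|\pi=y|\pi$ is closed upwards as well as downwards. It is nonempty and $\de O_n$ is connected, so $x$ and $y$ have the same boundary. The cells $(x,x)$ and $(y,y)$ of $W_n(M)$ then form a sphere with $\zeta=(x,x)-(y,y)$.

Suppose that $n=2$, and let $\sigma$ be the transposition. The edges $x$ and $y$ of the graph $W_2(L)$ share their end of type $(\{1\},\{2\})$. The edges $\sigma x$ and $\sigma y$ share their end of type $(\{2\},\{1\})$. So the four distinct edges $(x,\sigma x)$, $(x,\sigma y)$, $(y,\sigma y)$, $(y,\sigma x)$ of $W_2(M)$ form a loop, and $\zeta$ is their alternating sum.

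Let $m\in M_n$ be a cube occurring in $\zeta$. Relative to $\de E_n$, the space $E_n$ is homotopy equivalent to $\de E_n$ with one cell of dimension $n-1$ attached. We can therefore add $k$ times our sphere to $\widetilde m$ without changing it on $\de E_n$. By Proposition~\ref{cells}, this defines an admissible map $\phi:\rea{\square_S[n]}\to\rea{M}$ with $\phi_*(\mathrm{id})=m+k\zeta$. For large $k$ this element is not in $M_n$, so $\phi$ is exotic.
\end{proof}

\begin{cor}\label{maximal}
Let $\C$ be a class of symmetric precubical sets containing the cubes and closed under binary products. The functor $\rea{-}$ from the labelled objects of $\C$ to $\Ho(\lflow)$ is full if and only if all objects of $\C$ are spiny. The functor $\whdts[\cub^{-1}]\to\Ho(\lflow)$ is not full.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{embedding} and Theorem~\ref{product}. For the second one, take any $X$ whose actions all have the same label, and in which intermediate states always exist but are not always unique. Then $\N X$ is not spiny by Proposition~\ref{nerve-spiny}, and $\N(X\times X)$ has $\N X\times\N X$ as underlying symmetric precubical set.
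\end{proof}

Thus, for systems with one label in which intermediate states exist, CSA2 is equivalent to the absence of exotic maps into $\rea{X\times X}$. One may ask for a criterion which involves only $L$ and not $L\times L$. There is no effective one.

\begin{thm}\label{undecidable}
No algorithm decides, given a finite symmetric precubical set $L$, whether there is an exotic map with target $\rea{L}$.
\end{thm}

\begin{proof}
Let $Z$ be a finite simplicial complex of dimension $2$ whose vertices are coloured by $\Z/3$, adjacent vertices having different colours. Orient each edge from colour $i$ to colour $i+1$. We define a free symmetric precubical set $L(Z)$ by its generating cubes.
\begin{itemize}
\item There are two vertices $\alpha,\beta$, and a path $\alpha\to v^-\to v^+\to\beta$ for each vertex $v$ of $Z$.
\item For each edge $v\to w$ of $Z$, there are an edge $v^-\to w^+$, a square between the paths $\alpha v^-w^+$ and $\alpha w^-w^+$, and a square between the paths $v^-w^+\beta$ and $v^-v^+\beta$.
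\item For each triangle of $Z$, there is a $3$-cube bounded by the six squares of its three edges.
\end{itemize}
The coordinates are specified by a map $L(Z)\to\square_S[3]$, which takes $v^-$ to $\{i\}$ and $v^+$ to $\{i-1,i\}$ when $v$ has colour $i$.

The components of $W_2(L(Z))$ are stars, centred at the paths $\alpha v^-v^+$ and $v^-v^+\beta$. Two vertices of different types in a star are joined by exactly one edge. So the hypothesis of Proposition~\ref{criterion} holds for $n=2$. Here, and for $n=3$, the groups $G$ are trivial because $L(Z)$ is free and fillers are unique. There are no shells for $n\geq4$.

The complex $W_3(L(Z))$ consists of six copies of $Z$ with its edges bisected, one over each $3$-cube of $\square_S[3]$. Indeed, $\alpha v^-v^+\beta$ corresponds to the vertex $v$, and $\alpha v^-w^+\beta$ to the midpoint of $v\to w$. The chains made of a square and an edge are the half-edges, and the $3$-cubes are the triangles. The $3$-shells correspond to the cycles of length three in the graph of $Z$, in each copy. Two conclusions follow.
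\begin{enumerate}
\item[(a)] If $Z$ is aspherical and every null-homotopic cycle of length three bounds a triangle, then Proposition~\ref{criterion} applies, since the nonempty spaces of extensions for $n=3$ are double loop spaces of $Z$. There is then no exotic map into $\rea{L(Z)}$.
\item[(b)] If a null-homotopic cycle of length three bounds no triangle, then a null-homotopy defines an admissible map $\rea{\square_S[3]}\to\rea{L(Z)}$. It is exotic because no cube has the same vertices.
\end{enumerate}

By Collins and Miller \cite{CM}, there is a finite group presentation with unsolvable word problem whose presentation complex $Z_0$ is aspherical. Given a nonempty word $r$, attach a disk to $Z_0$ along $r$, triangulate, and subdivide barycentrically twice. The result is coloured by dimension, and each of its cycles of length three bounds a triangle. Remove one open triangle whose closure lies in the interior of the new disk. The resulting complex $Z_r$ deformation retracts onto $Z_0$. It has exactly one cycle of length three which bounds no triangle, and this cycle is freely homotopic to $r$. By (a) and (b), there is an exotic map into $\rea{L(Z_r)}$ if and only if $r$ is trivial in the group.
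\end{proof}

\begin{exa}\label{trees}
Theorem~\ref{rigid} fails without the hypothesis on $L$. Let $T$ be a tree on $\{1,2,3,4\}$. Let $K_T$ be generated by four paths $\alpha\to\nu_i\to\beta$ and by one square between the $i$th and the $j$th path for each edge $ij$ of $T$. Then $\P_{\alpha,\beta}\rea{K_T}\simeq T$ is contractible. So $\rea{K_T}$ and $|K_T|_{flow}$ are weakly equivalent to the poset $\{\alpha<\nu_1,\dots,\nu_4<\beta\}$, whatever $T$ is. The linear tree and the star give non-isomorphic objects.
\end{exa}

\begin{exa}\label{hopf}
The flow $B_\Sigma$ cannot be replaced by the commutative semigroup of its components. For one label, the latter only records the length. Fix an edge path $c$ of length $4$ in $\de\square_S[4]$. Let $\phi:\rea{\square_S[4]}\to\rea{\de\square_S[4]}$ take the state $A$ to the vertex of $c$ at height $|A|$, and each execution path to the corresponding part of $c$. The spaces $\P_{\alpha,\beta}$ of length at most $3$ in the target are contractible. So the restriction of $\phi$ to $\rea{\de\square_S[4]}$ lies in a contractible component of the mapping space. The space of its extensions is equivalent to $\Omega^3\mathbf S^2$. Since $\pi_3(\mathbf S^2)=\Z$, there are infinitely many homotopy classes of length-preserving maps between the flows of these two finite higher dimensional transition systems.
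\end{exa}

\section{Process algebras}
\label{sec-ccs}

We use the semantics $\sem{P}$ of CCS of \cite[Section~13]{hdts}. It is built from the point and the labelled edges by gluing two objects at one vertex (prefix and sum), by taking subobjects (restriction), by increasing unions (recursion), and by the synchronized tensor product $\otimes_\Sigma$ (parallel composition).

An $I$-cube of $K\otimes_\Sigma L$ consists of subsets $J,J'$ with $J\cup J'=I$ and of cubes $x\in K(J)$ and $y\in L(J')$ whose labels are complementary on $J\cap J'$. Faces are calculated in each factor, and the vertex at $A$ is $(x(A\cap J),y(A\cap J'))$. For two cubes $K$ and $L$, this restates the definition by non-twisted maps in \cite[Section~13]{hdts}: each direction moves one coordinate of $K$, or one of $L$, or two synchronized ones. The general case follows because both descriptions preserve colimits in each variable.

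\begin{prop}\label{ccs-spiny}
For every process name $P$, the object $\sem{P}$ is free and satisfies {\rm(S1$'$)} and {\rm(S2$'$)}. In particular it is spiny.
\end{prop}

\begin{proof}
Consider the following two properties.
\begin{enumerate}
\item[(i)] For each cube $x$, the map $A\mapsto x(A)$ is one-to-one and determines $x$.
\item[(ii)] Distinct edges with the same source lie in distinct hyperplanes.
\end{enumerate}
They hold for the point and for an edge. They are preserved by gluing at one vertex, by subobjects and by increasing unions.

Suppose that they hold for $K$ and $L$. The vertex map of a cube $(J,J',x,y)$ of $K\otimes_\Sigma L$ is one-to-one because $J\cup J'=I$. It determines $J$ and $J'$, as the sets of directions in which each component moves, and then it determines $x$ and $y$. The hyperplane of an edge of $K\otimes_\Sigma L$ determines which components move, and the hyperplanes of $K$ and $L$ along which they move. Together with the source, these determine the edge.

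So $\sem{P}$ satisfies (i) and (ii). Property (i) gives freeness and (S1$'$). Property (ii) gives (S2$'$) by Corollary~\ref{osculation}. The last assertion follows from Theorem~\ref{nerves} and Proposition~\ref{nerve-spiny}.
\end{proof}

The proposition recovers the fact, from \cite[Theorem~13.6]{hdts}, that $\T(\sem{P})$ belongs to $\hdts$. By Proposition~\ref{comparison}, the edges of $\sem{P}$ correspond to the path components of $|\sem{P}|_{flow}$ which contain no composite. An isomorphism of $\Ho(\flow)$ between two such flows thus induces a bijection on edges. We call it \emph{label-preserving} if this bijection preserves labels.

\begin{thm}\label{ccs}
Let $P$ and $Q$ be CCS process names. The realization induces a bijection from the set of isomorphisms $\T(\sem{P})\to\T(\sem{Q})$ to the set of label-preserving isomorphisms $|\sem{P}|_{flow}\to|\sem{Q}|_{flow}$ of $\Ho(\flow)$.
\end{thm}

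\begin{proof}
By Proposition~\ref{ccs-spiny} and Theorem~\ref{nerves}, the first set is the set of label-preserving isomorphisms $\sem{P}\to\sem{Q}$. By Proposition~\ref{comparison}, we may replace $|-|_{flow}$ by $\rea{-}$. The result now follows from Theorem~\ref{rigid}, since a map which preserves the labels of edges preserves the labels of all cubes.
\end{proof}

\section{Concluding remarks and perspectives}

We have obtained a sequence of full embeddings
\[\hdts[\cub^{-1}]\longrightarrow\{\text{spiny labelled symmetric precubical sets}\}\longrightarrow\Ho(\lflow),\]
whose images are described by Theorem~\ref{nerves} and Theorem~\ref{image}. For objects which are not free, the results concern the flow of cube chains. We make no claim of fullness for the strict colimit $|K|_{flow}$ in that case.

Two questions remain. The first is to classify these flows up to refinement of observation, which does not preserve the length. The second is the problem, raised in \cite[Section~14]{hdts}, of finding the transition systems which correspond to transverse precubical sets. Transverse degeneracies account for some length-preserving maps which are not admissible. By Example~\ref{hopf}, no combinatorial model with finitely many maps between finite objects can account for all of them.

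\end{document}
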